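\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mix}{\mathcal{M}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A continuum of weak solutions and a selection principle\\ for a cross-diffusion system with independent drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two populations on the line, driven by a common power-law pressure and by two independent drifts. For every exponent $\alpha>0$, we show that there is a continuum of weak solutions as soon as the drifts bring the populations together at some point of the initial configuration. The data may be segregated, overlapping or smooth. We then give an admissibility condition, a Hamilton--Jacobi equation in mass coordinates, which is satisfied in the vanishing-viscosity limit. For $0<\alpha\le1$ it selects exactly one solution for all bounded integrable data, vacuum included. For $\alpha>1$ it does so as long as vacuum stays away from the places where the populations meet.
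\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35K65, 35A02, 35D30, 35D40.\\
\textit{Keywords and phrases.} cross-diffusion, non-uniqueness, selection principle, vanishing viscosity, mass coordinates.

\section{Introduction}

Let $T>0$. We study non-negative densities $\rho,\mu$ on $[0,T]\times\R$ which start from $\rho_0,\mu_0$ and solve
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_t\rho&=\partial_x(\rho\,\partial_xp(S))+\partial_x(\rho V'),\\
\partial_t\mu&=\partial_x(\mu\,\partial_xp(S))+\partial_x(\mu W'),
\end{aligned}
\qquad S=\rho+\mu .
\end{equation}
The potentials $V,W$ are given. The pressure is $p(s)=\frac{\alpha}{\alpha-1}s^{\alpha-1}$ for $\alpha\ne1$ and $p(s)=\log s$ for $\alpha=1$.

\medskip
Where both species are present, $\rho$ moves relative to $\mu$ with velocity
\[
D=W'-V'.
\]
Elbar and Parker \cite{EP} proved that a single interface with $D>0$ gives rise to two weak solutions, one segregated and one obtained by vanishing viscosity. This raises two questions. For which data does uniqueness fail? And which condition singles out one solution? The second is posed as an open problem in \cite{CJSY}.

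\subsection{Main ideas}

We label points by the mass lying to their left. Set
\[
F(t,x)=\int_{-\infty}^xS,\qquad M(t,x)=\int_{-\infty}^x\rho,
\]
and define $R(t,y)$ and $b(t,y)$ by $M=R(t,F)$ and $DS=b(t,F)$. The pressure gradient then drops out of the equation for the composition:
\begin{equation}\label{eq:HJ}
\partial_tR+b\,H(\partial_yR)=0,\qquad H(q)=\big(q(1-q)\big)_+ .
\end{equation}
Weak solutions of \eqref{eq:sys} correspond to almost-everywhere solutions of \eqref{eq:HJ}. We use this in two ways.
\begin{itemize}
\item \textit{Non-uniqueness.} An almost-everywhere solution can be pinned at any mass level, which places an impermeable wall inside the mixture. If the species pass through each other at all, we can stop the exchange at any moment and obtain a continuum of solutions.
\item \textit{Selection.} We require $R$ to be a viscosity solution of \eqref{eq:HJ}. The coefficient $b$ depends on $R$ through a parabolic equation. We show that this dependence is log-Lipschitz in the uniform norm, so that Osgood's lemma applies. To make the estimate uniform up to vacuum, we compare $S$ with the drift-free flow on every dyadic time scale.
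\end{itemize}

\subsection{Related works}

\emph{Existence:} The system without drifts goes back to \cite{BT,GP}. With independent drifts, solutions were constructed under an ordering condition in \cite{KM}, for $\alpha\le1$ in \cite{MP1,ES,MP2}, and for all $\alpha>0$ by Skrzeczkowski \cite{Sk}, as subsequential vanishing-viscosity limits. Santambrogio and Schulz \cite{SS} built segregated solutions for $\alpha>\frac13$. They use the same mass coordinate as we do, and in our notation their $R$ does not depend on time.

\medskip
\emph{Non-Uniqueness:} The main theorem of \cite{EP} gives two solutions when $\alpha>\frac13$ and $D\in C_c^\infty$. Its data have finite energy and second moments, and a single interface near which they are bounded below. Independently, Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} treated all $\alpha>0$ for $V=-x$, $W=x$ and compactly supported, segregated, mirror-symmetric data. They obtain infinitely many solutions by gluing in time. Both works rest on a mixing entropy, and neither proves that the vanishing-viscosity limit is unique.

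\medskip
\emph{Origins of the Method:} The proof of Proposition~\ref{prop:mixing} localises the first-moment argument of \cite{CJSY}. Our walls resemble the flux constraints of Colombo and Goatin \cite{CG}, and selection through a scalar conservation law is reminiscent of Otto's work on unstable porous-media flow \cite{Otto}. We also use V\'azquez's shifting comparison \cite{V83}, Kruzhkov's two-point maximum principle \cite{Kr}, and Yudovich's log-Lipschitz approach to uniqueness \cite{Yu}.

\subsection{Notations and definitions}

The first two assumptions below are in force throughout. The third is used only where stated.
\begin{enumerate}[label=(A\arabic*)]
\item $\alpha>0$, and $V',W'$ are bounded and continuous. We set $B=\max(\|V'\|_\infty,\|W'\|_\infty)$.
\item $\rho_0,\mu_0\in L^1\cap L^\infty(\R)$ are non-negative, and $m=\int(\rho_0+\mu_0)>0$.
\item\label{A3} $V'$ and $W'$ are Lipschitz.
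\end{enumerate}

\begin{definition}[Weak solution]
A weak solution is a non-negative pair $\rho,\mu\in L^\infty(0,T;L^1\cap L^\infty(\R))$ with $\partial_xS^\alpha\in L^2((0,T)\times\R)$ which satisfies \eqref{eq:sys} and the initial conditions in the sense of distributions on $[0,T)\times\R$. As in \cite{Sk,CJSY}, the pressure terms mean $r\,\partial_xS^\alpha$ and $(1-r)\partial_xS^\alpha$, where $r=\rho/S$ on $\{S>0\}$ and $r=0$ elsewhere.
\end{definition}

Besides $R$ and $b$, we use the \emph{quantile} $X(t,y)=\inf\{x:F(t,x)\ge y\}$, $0<y<m$, and the \emph{profile} $\Sigma$, defined by $S=\Sigma(t,F)$. Thus $b=D(X)\Sigma$. Outside $(0,m)$ we extend $\Sigma$ and $b$ by zero, and $R$ by constants. We always have $0\le\partial_yR\le1$. We shall see that $\Sigma$ and $b$ are continuous for $t>0$.

\begin{definition}[Admissible solution]
A weak solution is admissible if $R$ is a viscosity solution of \eqref{eq:HJ} in $(0,T)\times(0,m)$.
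\end{definition}

\begin{definition}[Viscous sequence]
A viscous sequence consists of non-negative solutions $(\rho_n,\mu_n)$ of \eqref{eq:sys} with $\eps_n\partial_{xx}\rho_n$ and $\eps_n\partial_{xx}\mu_n$ added to the right-hand sides, where $\eps_n\downarrow0$. Each one lies in $L^\infty(0,T;L^1\cap L^\infty)$ and has $\partial_x\rho_n,\partial_x\mu_n,\partial_xS_n^\alpha\in L^2$. For $t>0$ it has $S_n>0$ and $M_n,F_n\in C^{1,2}$. The initial data are bounded in $L^\infty$ and converge weakly in $L^1$ to $(\rho_0,\mu_0)$.
\end{definition}

\begin{definition}[Conditions on the data]
We call $x_0$ a \emph{collision point} if, for every $\delta>0$,
\begin{equation}\label{eq:collision}
\iint_{(x_0-\delta,x_0+\delta)^2}\rho_0(x)\mu_0(x')\big(D(x_0)(x'-x)\big)_+\dd x\dd x'>0 .
\end{equation}
We call $(\rho_0,\mu_0)$ \emph{non-degenerate} if there is $\delta>0$ such that each $x\in\supp D$ satisfies one of the following:
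\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $S_0\ge\delta$ a.e.\ on $(x-\delta,x+\delta)$;
\item\label{N2} one of $\rho_0,\mu_0$ vanishes a.e.\ on $\{x':|F_0(x')-F_0(x)|<\delta\}$.
\end{enumerate}
\end{definition}

The single-interface data of \cite{EP} have a collision point and are non-degenerate. Any data with $\int|D|\rho_0\mu_0>0$ have a collision point, namely a Lebesgue point of both densities at which $D\rho_0\mu_0\neq0$. We measure mixing by
\[
\mix(t)=\int_0^t\!\!\int_\R|D|\,\rho\mu\dd x\dd s .
\]

\subsection{Main results}

\begin{thm}[Admissible solutions]\label{thm:exist}
An admissible solution exists. Every viscous sequence has a subsequence along which $(M_n,F_n)$ converges uniformly to the pair $(M,F)$ of an admissible solution.
\end{thm}

\begin{thm}[Non-uniqueness for general initial data]\label{thm:nonuniq}
Let $\alpha>0$.
\begin{enumerate}[label=(\roman*)]
\item If the data have a collision point, then every admissible solution has $\mix(t)>0$ for all $t\in(0,T]$.
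\item If some weak solution has $\mix(T)>0$, then there is a continuum of weak solutions on $[0,T]$. In particular, this holds for every $T>0$ if there is a collision point.
\item If no weak solution has $\mix(T)>0$ and \ref{A3} holds, then the weak solution is unique.
\end{enumerate}
\end{thm}

For a single interface, this removes from the theorem of \cite{EP} the restriction on $\alpha$, the moment and energy conditions, the lower bound at the interface and the compact support of $D$. It also shows that the sign of $D$ is decisive.

\begin{corollary}[A single interface]\label{cor:interface}
Let $\supp\rho_0\subset(-\infty,0]$ and $\supp\mu_0\subset[0,\infty)$, with $0$ in both supports. If $D(0)>0$, there is a continuum of weak solutions; one of them is segregated, whereas every admissible one mixes instantly. If $D(0)<0$ and \ref{A3} holds, the weak solution is unique for a short time.
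\end{corollary}

\begin{thm}[Selection principle]\label{thm:select}
Assume \ref{A3}.
\begin{enumerate}[label=(\roman*)]
\item Let $0<\alpha\le1$. There is exactly one admissible solution. If two data have the same total mass and $d_0=\|F_0-\bar F_0\|_\infty+\|M_0-\bar M_0\|_\infty\le1$, their admissible solutions satisfy
\[
\|F(t)-\bar F(t)\|_\infty+\|M(t)-\bar M(t)\|_\infty\le C\,d_0^{\,\exp(-C\sqrt t)} .
\]
Here $C$ depends only on $\alpha,V,W,m,T$ and an $L^\infty$ bound for the data.
\item Let $\alpha>1$. For non-degenerate data, the admissible solution is unique on some interval $[0,T_0]$, $T_0>0$. An admissible solution which is non-degenerate at each time in $[0,T)$ is the only one on $[0,T]$.
\item On each of these intervals of uniqueness, every viscous sequence converges to the admissible solution. Moreover, that solution is the only weak solution if and only if $D\rho\mu=0$ a.e.
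\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{thm:select} answers the question of \cite{CJSY} for $\alpha\le1$. For $\alpha>1$ the answer is partial: we do not know whether uniqueness survives when the species meet at a vacuum. The proof uses that $s^\alpha\mapsto s$ is Lipschitz on the relevant range of densities, and this fails there.
\end{remark}

\subsection{Contents of the paper}

Section~\ref{sec:S} studies the total density. Section~\ref{sec:adm} derives \eqref{eq:HJ} and proves Theorem~\ref{thm:exist}. Theorem~\ref{thm:nonuniq} and its corollary are proved in Section~\ref{sec:non}, and Theorem~\ref{thm:select} in Section~\ref{sec:sel}. The appendix contains a linear estimate.

\section{Structure of the total density}\label{sec:S}

\subsection{A priori bounds}

Let $\eps\in[0,1]$ and $\Pi(s)=s^\alpha+\eps s$. We call a non-negative $S\in L^\infty(0,T;L^1\cap L^\infty)$ an \emph{$\eps$-solution} if $\partial_x\Pi(S)\in L^2$ and
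\[
\partial_tS=\partial_{xx}\Pi(S)+\partial_x(Sw),\qquad S(0)=S_0,\qquad |w|\le B,
\]
for some measurable $w$. The total density of a weak solution is a $0$-solution, with $w=rV'+(1-r)W'$.

The flux lies in $L^2$, so testing with cut-offs at infinity gives
\begin{equation}\label{eq:F}
\partial_tF=\partial_x\Pi(S)+Sw\in L^2((0,T)\times\R).
\end{equation}
Since $\|g\|_\infty\le C\|g\|_2^{2/3}\|g'\|_\infty^{1/3}$, the map $t\mapsto F(t)$ is continuous for the uniform norm. Mass is conserved, and $F$ tends to $0$ and $m$ at $\mp\infty$, uniformly in $t$. For a weak solution the same reasoning applies to $M$. Hence $R$ is continuous, and $R(t,0)$, $R(t,m)$ are constant.

\begin{lemma}\label{lem:bounds}
Every $\eps$-solution satisfies $S\le K:=(\|S_0\|_\infty^\alpha+Bm)^{1/\alpha}$ and
\[
\|\partial_xS^\alpha\|_{L^2}\le\|\partial_x\Pi(S)\|_{L^2}\le C,\qquad\|F(t)-F(s)\|_\infty\le C|t-s|^{1/3},
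\]
where $C$ depends only on $\alpha,B,K,m,T$.
\end{lemma}

\begin{proof}
Solve $\phi'=(K^\alpha-B\phi)^{1/\alpha}$, $\phi(0)=0$, up to the point $z_*$ at which $\phi=m$. Then $\phi'\ge\|S_0\|_\infty$ and $(\Pi(\phi'))'+B\phi'\le0$. On the strip $0<x'-x<z_*$, the function $G=F(t,x')-F(t,x)$ satisfies
\[
\partial_tG\le\partial_{x'}\Pi(\partial_{x'}G)-\partial_x\Pi(-\partial_xG)+B(\partial_{x'}-\partial_x)G,
\]
and $\phi(x'-x)$ satisfies the reverse inequality. Also $G\le\phi$ at $t=0$ and on the sides of the strip. Test the difference with $(G-\phi-\eta)_+$, $\eta>0$, which has compact support. The diffusion terms are non-positive and the transport term integrates to zero. Hence $G\le\phi$, and $S\le\phi'(0)=K$.

Testing the equation for $S$ with $(\Pi(S)-\eta)_+$ and letting $\eta\to0$ gives $\|\partial_x\Pi(S)\|_{L^2}^2\le2\Pi(K)m+B^2KmT$. The last bound follows from \eqref{eq:F} by interpolation.
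\end{proof}

From now on $K$ is a common upper bound for the densities considered, and the constants $c,C>0$ may depend on $\alpha,B,K,m,T$.

\subsection{Comparison with the drift-free flow}

Let $S$ be a $0$-solution. For $s\in[0,T)$, let $S_{[s]}$ solve $\partial_tS_{[s]}=\partial_{xx}S_{[s]}^\alpha$ for $t>s$, with datum $S(s)$. We use the following classical facts \cite{AB,HP,V07}. The function $S_{[s]}$ is a $0$-solution with $w=0$, bounded by $K$. For $t>s$ it is continuous, smooth where positive, and positive if $\alpha\le1$. It satisfies the Aronson--B\'enilan inequality $\partial_{xx}p(S_{[s]})\ge-1/((\alpha+1)(t-s))$.

A function with $g''\ge-k$ satisfies $|g'|^2\le2k(\sup g-g)$. Therefore
\begin{equation}\label{eq:AB}
|\partial_xp(S_{[s]})|^2\le\frac{2\,(p(K)-p(S_{[s]}))}{t-s}.
\end{equation}
In particular $S_{[s]}(t)\in C_0(\R)$. The profile of any density in $C_0(\R)$ is continuous on $\R$ and positive a.e.\ in $(0,m)$. It satisfies $X(y')-X(y)\ge\int_y^{y'}1/\Sigma$, with equality if $\Sigma>0$ on $[y,y']$.

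Since $\partial_y\Sigma_{[s]}=\partial_x\log S_{[s]}$, estimate \eqref{eq:AB} shows that, for $0<\theta<K$,
\begin{equation}\label{eq:Lip}
\Sigma_{[s]}(t)\vee\theta\ \text{ is }\sqrt{\frac{\Lambda_\theta}{t-s}}\text{-Lipschitz},\qquad
\Lambda_\theta=1+\sup_{\theta\le\sigma\le K}\frac{2(p(K)-p(\sigma))}{\alpha^2\sigma^{2\alpha-2}} .
\end{equation}
Together with the continuity of $S_{[s]}$ and $F_{[s]}$, this makes $\Sigma_{[s]}$ jointly continuous for $t>s$. Note that $\Lambda_\theta\le C$ if $\alpha<1$, and $\Lambda_\theta=1+2\log(K/\theta)$ if $\alpha=1$.

\begin{lemma}\label{lem:shift}
For $t\ge s$ we have $F(t,x-B(t-s))\le F_{[s]}(t,x)\le F(t,x+B(t-s))$. In particular $|X(t)-X_{[s]}(t)|\le B(t-s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $G=F(t,x-B(t-s))$ satisfies $\partial_tG\le\partial_x(\partial_xG)^\alpha$, while $F_{[s]}$ satisfies the equality. Test the difference with $(G-F_{[s]}-\eta)_+$. The other bound is symmetric.
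\end{proof}

\begin{lemma}\label{lem:interp}
Consider two densities in $C_0(\R)$ of mass $m$ such that $\Sigma_1\vee\theta$ and $\Sigma_2\vee\theta$ are $\kappa$-Lipschitz. Suppose that these functions take the values $a$ and $(1-\delta)a$ at $y_0$, with $\delta>0$. Let $J=\{|y-y_0|\le\delta a/(4\kappa)\}$. Then $\delta^2\le8\kappa\sup_J|X_1-X_2|$.
\end{lemma}

\begin{proof}
On $J$ we have $\Sigma_1\ge(1-\delta/4)a>\theta$ and $\Sigma_2\le(1-3\delta/4)a$. So $J\subset(0,m)$, and $X_2-X_1$ increases across $J$ by at least $|J|\delta/(2a)=\delta^2/(4\kappa)$.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $S$ be a $0$-solution.
\begin{enumerate}[label=(\alph*)]
\item The functions $S$, $\Sigma$ and $b$ are continuous on $(0,T]\times\R$. If $0\le s<t$ and $\Lambda_\theta(t-s)\le c$, then
\begin{equation}\label{eq:close}
\big\|\log(\Sigma(t)\vee\theta)-\log(\Sigma_{[s]}(t)\vee\theta)\big\|_\infty\le C\big(\Lambda_\theta(t-s)\big)^{1/4}.
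\end{equation}
\item Let $t_0\in(0,T]$, $0<\sigma\le K$ and $L=1+\log(K/\sigma)$. If $\alpha>1$, assume $\sigma\ge\sigma_*>0$ and let the constants depend on $\sigma_*$. For $(t,y),(t',y')\in[t_0/2,t_0]\times\R$, put
\[
d=|y-y'|/\sigma+\sqrt{\sigma^{\alpha-1}|t-t'|},\qquad\nu=Ld/\sqrt{t_0}.
\]
If $\nu\le c$, the values of $\log(\Sigma\vee\frac\sigma4)$ at these two points differ by at most $C\nu^{1/3}$.
\item If $\alpha\le1$, then $\Sigma>0$ on $(0,T]\times(0,m)$. If $\alpha>1$, then $|X(t)-X(0)|\le C\sqrt t$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Part i. Continuity:} Let $\tau/2\le\tau'\le\tau\le t$. By Lemma~\ref{lem:shift}, $X_{[t-\tau]}(t)$ and $X_{[t-\tau']}(t)$ differ by at most $2B\tau$. Apply Lemma~\ref{lem:interp} with $\kappa=\sqrt{2\Lambda_\theta/\tau}$. If $\Lambda_\theta\tau\le c$, we get
\[
\big\|\log(\Sigma_{[t-\tau]}(t)\vee\theta)-\log(\Sigma_{[t-\tau']}(t)\vee\theta)\big\|_\infty\le C(\Lambda_\theta\tau)^{1/4}.
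\]
These bounds are summable over dyadic scales, and $\theta$ is arbitrary. So $\Sigma_{[s]}(t)$ converges uniformly as $s\uparrow t$, to a limit $\Sigma(t)$ which satisfies \eqref{eq:close}. Since $F_{[s]}(t)\to F(t)$ uniformly, we have $S(t)=\Sigma(t,F(t))$. By \eqref{eq:close}, $\Sigma$ is jointly continuous, and hence so is $S$. Finally $X$ is continuous where $\Sigma>0$, and $|b|\le2B\Sigma$. So $b$ is continuous.

\medskip
\underline{Part ii. The H\"older estimate:} Take $\theta=\sigma/8$. Then $\Lambda_\theta\le CL$ and $\sigma^{1-\alpha}\le C$. Put
\[
\tau=\nu^{4/3}t_0/L,\qquad s=\min(t,t')-\tau,\qquad\kappa=\sqrt{\Lambda_\theta/\tau}.
\]
For small $\nu$ we have $|t-t'|\le\tau\le t_0/2$, $\Lambda_\theta\tau\le C\nu^{4/3}$ and $\kappa d\le C\nu^{1/3}$. By \eqref{eq:close} it suffices to show that $g=\log(\Sigma_{[s]}\vee2\theta)$ varies by at most $C\kappa d$ between the two points. The variation in $y$ is controlled by \eqref{eq:Lip}.

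For the variation in time, suppose that $\Sigma_{[s]}\vee2\theta$ equals $a$ at $(t,y)$ and $(1-\delta)a$ at $(t',y)$, with $\delta>0$. Let $\delta'=\min(\delta,\frac12)$. Let $t''$ be the time between $t$ and $t'$, nearest to $t$, at which $\Sigma_{[s]}(t'',y)=(1-\delta')a$. At times between $t$ and $t''$, and within distance $\delta'a/(4\kappa)$ of $y$, we have $\Sigma_{[s]}\ge\frac34(1-\delta')a>\theta$. There
\[
|\partial_tX_{[s]}|=|\partial_y\Sigma_{[s]}^\alpha|\le C\sigma^{\alpha-1}\kappa .
\]
Lemma~\ref{lem:interp} gives $\delta'^2\le C\kappa^2\sigma^{\alpha-1}|t-t'|\le C(\kappa d)^2$. For small $\nu$ this forces $\delta=\delta'$, and (b) follows.

\medskip
\underline{Part iii. Propagation:} Let $\alpha\le1$, and suppose $\Sigma(t,y_*)=0$ with $0<y_*<m$. Applying (b) with $\sigma=\Sigma(t,y)>0$ gives $|y-y_*|\ge c\sigma\sqrt t/L$. Hence $\Sigma(t,y)\le C_t|y-y_*|\log(1/|y-y_*|)$ near $y_*$. Then $1/\Sigma$ is not integrable near $y_*$, although $X$ is finite. This is a contradiction.

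If $\alpha>1$, then \eqref{eq:AB} gives $|\partial_tF_{[0]}|\le Ct^{-1/2}\partial_xF_{[0]}$. So $|X_{[0]}(t)-X(0)|\le C\sqrt t$, and Lemma~\ref{lem:shift} concludes.
\end{proof}

\section{Admissible solutions and vanishing viscosity}\label{sec:adm}

\subsection{Mass coordinates}

\begin{proposition}\label{prop:equiv}
Let $S$ be a $0$-solution, and let $R$ be continuous on $[0,T]\times[0,m]$, with $R(t,0)=0$ and $0\le\partial_yR\le1$. Put $M=R(t,F)$, $\rho=\partial_xM$, $\mu=S-\rho$, and assume $Sw=V'\rho+W'\mu$. Then $(\rho,\mu)$ is a weak solution if and only if $R$ is Lipschitz and solves \eqref{eq:HJ} a.e.
\end{proposition}

\begin{proof}
We have $r=\partial_yR(t,F)$ a.e.\ on $\{S>0\}$. In view of \eqref{eq:F}, the equation $\partial_tM=r\partial_xS^\alpha+V'\rho$ is equivalent to
\begin{equation}\label{eq:M}
\partial_tM=r\,\partial_tF-DS\,H(r).
\end{equation}
Assume \eqref{eq:M}. Take $\varphi\in C_c^\infty((0,T)\times(0,m))$ and put $\Theta=\varphi(t,F)$, which has compact support. Since $M,F,\Theta\in H^1_{\rm loc}$, we may integrate the Jacobian by parts:
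\begin{align*}
\iint R\,\partial_t\varphi\dd y\dd t&=\iint M(\partial_t\Theta\,\partial_xF-\partial_x\Theta\,\partial_tF)=\iint\Theta(\partial_xM\,\partial_tF-\partial_tM\,\partial_xF)\\
&=\iint\Theta\,DS^2H(r)\dd x\dd t=\iint\varphi\,bH(\partial_yR)\dd y\dd t .
\end{align*}
Conversely, assume \eqref{eq:HJ} a.e., and let $R_\eta$ be a mollification of $R$. Then
\[
\partial_t[R_\eta(t,F)]=\partial_tR_\eta(t,F)+\partial_yR_\eta(t,F)\,\partial_tF .
\]
On $\{S>0\}$ the map $F(t,\cdot)$ is a local diffeomorphism, so the right-hand side converges a.e.\ to that of \eqref{eq:M}. On $\{S=0\}$ we have $\partial_tF=0$ a.e. There also $\partial_tR_\eta(t,F)\to0$, because $|\partial_tR|\le|b|/4$ and $b$ is continuous with $b(t,F)=0$. Dominated convergence gives \eqref{eq:M}.
\end{proof}

We record three consequences for weak solutions. First, since $b$ is continuous, for \emph{every} $y$ and $s<t$,
\begin{equation}\label{eq:pointwise}
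-\frac14\int_s^tb_+(\tau,y)\dd\tau\le R(t,y)-R(s,y)\le\frac14\int_s^tb_-(\tau,y)\dd\tau .
\end{equation}
Second, $\mix(t)=\int_0^t\int_0^m|\partial_tR|$. So $\mix(t)=0$ if and only if $R\equiv R_0$ on $[0,t]$. Third, for $\phi\in C_c^1(0,m)$ we have $\frac{\rm d}{{\rm d}t}\int\phi X\dd y=-\int\phi(F)\partial_tF\dd x$. By \eqref{eq:F} this means
\begin{equation}\label{eq:X}
\partial_tX=-\partial_y\Sigma^\alpha-W'(X)+D(X)\,\partial_yR\quad\text{in }\mathcal D'((0,T)\times(0,m)).
\end{equation}
Note also that exchanging the two species replaces $(R,b)$ by $(y-R,-b)$ and preserves admissibility.

\medskip
We use the following standard facts on viscosity solutions \cite{CEL} of $\partial_tR+aH(\partial_yR)=0$. The coefficient $a$ is bounded, continuous on $(0,T]\times\R$, and zero for large $|y|$.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} Every datum with slopes in $[0,1]$ has a viscosity solution with slopes in $[0,1]$. A viscosity solution which is Lipschitz in $y$ is Lipschitz in $t$ and solves the equation a.e.
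\item\label{V2} Two Lipschitz viscosity solutions on $[0,m]$, constant in time at the end points, satisfy $\|(R-\bar R)(t)\|_\infty\le\|R_0-\bar R_0\|_\infty+\frac14\int_0^t\|a-\bar a\|_\infty$.
\item\label{V3} Let $R_n$ be viscosity solutions of $\partial_tR_n+a_nH(\partial_yR_n)=e_n\partial_{yy}R_n$ in an open rectangle, with $a_n$ continuous and $e_n\ge0$. If $R_n\to R$ and $e_n\to0$ uniformly, and $\int\|a_n-a\|_\infty\dd t\to0$, then $R$ is a viscosity solution there.
\end{enumerate}
For \ref{V1}, smooth $a$ and add viscosity. The slope then solves a viscous conservation law for which $0$ and $1$ are solutions. For \ref{V2} and \ref{V3}, note that subtracting or adding $\frac14\int_0^t\|a-\bar a\|_\infty$ turns a solution with coefficient $\bar a$ into a sub- or supersolution with coefficient $a$. Continuity of $a$ suffices for the comparison principle because $H$ is bounded.

\subsection{Construction of solutions}

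\begin{lemma}\label{lem:compact}
Let $S_n$ be $\eps_n$-solutions with $0\le\eps_n\to0$. Suppose that $S_n(0)$ is bounded in $L^\infty$ and $F_n(0)\to F_0$ uniformly. Along a subsequence, $F_n\to F$ uniformly and $w_n\rightharpoonup w$ weakly-$*$, the function $S=\partial_xF$ is a $0$-solution with drift $w$, and
\[
\int_0^T\big(\|S_n-S\|_\infty+\|b_n-b\|_\infty\big)\dd t\to0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds}, a subsequence of $F_n$ converges locally uniformly, and the limit has $\partial_tF\in L^2$. So $F$ tends to $0$ and $m$ at $\mp\infty$, uniformly in $t$. By monotonicity in $x$, the convergence is uniform.

Let $N_n(t)=\|\partial_xS_n^\alpha(t)\|_2$, and let $\varpi$ be a concave modulus of continuity of $s^{1/\alpha}$ on $[0,K^\alpha]$. Averaging over intervals of length $d$ gives
\[
\|S_n-S_k\|_\infty\le\tfrac2d\|F_n-F_k\|_\infty+\varpi(N_n\sqrt d)+\varpi(N_k\sqrt d).
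\]
Hence $S_n$ is Cauchy in $L^1(0,T;L^\infty)$, and we can pass to the limit in the equation. Finally,
\[
(b_n-b)(t,F_n)=D(S_n-S)+b(t,F)-b(t,F_n).
\]
Since $b(t,\cdot)$ is uniformly continuous and the masses converge, the convergence of $b_n$ follows.
\end{proof}

\begin{proposition}\label{prop:wall}
An admissible solution exists. Moreover, for each $y_0\in(0,m)$ there is a weak solution with $R(t,y_0)=R_0(y_0)$ for all $t$.
\end{proposition}

\begin{proof}
Take $\chi_n\equiv1$ for the first claim and $\chi_n=\min(1,n|y-y_0|)$ for the second. Let $t_k=kT/n$, and let $\varrho_n$ be a mollifier at scale $1/n$. Suppose $S_n$ and $R_n$ are known up to time $t_k$. They define $\rho_n=\partial_xR_n(t,F_n)$ and $r_n=\rho_n/S_n$. On $[t_k,t_{k+1}]$ we proceed in two steps.
\begin{enumerate}
\item Continue $S_n$ as a $0$-solution with the drift $w_n=\varrho_n*(W'-Dr_n(t_k))$. This is a standard scalar problem, since $w_n$ is smooth with bounded derivatives.
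\item Continue $R_n$ by \ref{V1}, with coefficient $\chi_nb_n$.
\end{enumerate}
Then $S_n$ is a $0$-solution on $[0,T]$, and the $R_n$ are uniformly Lipschitz. As in \eqref{eq:pointwise}, $R_n$ is constant in time at $y=0$ and $y=m$, and also at $y_0$ in the second case.

Extract a subsequence as in Lemma~\ref{lem:compact}, along which also $R_n\to R$ uniformly. By \ref{V3}, $R$ is a viscosity solution of \eqref{eq:HJ}, away from $y=y_0$ in the second case. In both cases it solves \eqref{eq:HJ} a.e.

It remains to identify $w$. Fix $t>0$ and choose $k=k(n)$ with $t\in(t_k,t_{k+1}]$. By Proposition~\ref{prop:reg}(b), the $S_n$ are equicontinuous for positive times. So $S_n(t_k)$ and $S_n(t)$ both converge uniformly to $S(t)$. Also $\rho_n(t_k)\rightharpoonup\rho(t):=\partial_xR(t,F)$. Hence every weak-$*$ limit $r^*$ of $r_n(t_k)$ satisfies $S(t)r^*=\rho(t)$. It follows that $S_nw_n\rightharpoonup W'S-D\rho=V'\rho+W'\mu$, and Proposition~\ref{prop:equiv} applies.
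\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Existence has just been proved. For a viscous sequence, $S_n$ is an $\eps_n$-solution and the initial primitives converge uniformly. So Lemma~\ref{lem:compact} applies. We have
\[
\partial_tM_n=r_n\partial_xS_n^\alpha+V'\rho_n+\eps_n\partial_{xx}M_n,\qquad0\le\partial_xM_n\le S_n\le K .
\]
Mollifying in $x$ shows that $M_n$ is equicontinuous. A subsequence converges uniformly, since the tails of $\rho_n$ are controlled by those of $S_n$. Then $R_n$ converges uniformly too, because $\|R_n-R_k\|_\infty\le\|M_n-M_k\|_\infty+\|F_n-F_k\|_\infty$. Moreover $S_nw_n\rightharpoonup V'\rho+W'\mu$.

Differentiating $M_n=R_n(t,F_n)$ gives $\partial_{xx}M_n=r_n\partial_{xx}F_n+S_n^2\partial_{yy}R_n$, and therefore
\[
\partial_tR_n+b_nH(\partial_yR_n)=\eps_n\Sigma_n^2\,\partial_{yy}R_n .
\]
By \ref{V3}, \ref{V1} and Proposition~\ref{prop:equiv}, the limit is an admissible solution.
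\end{proof}

\section{Non-uniqueness for general initial data}\label{sec:non}

\subsection{Admissible solutions mix}

\begin{proposition}\label{prop:mixing}
If the data have a collision point $x_0$, no admissible solution has $R\equiv R_0$ on an interval $[0,t_1]$ with $t_1>0$.
\end{proposition}

\begin{proof}
Suppose one does. By symmetry we may assume $D_0=D(x_0)>0$. Choose $U=(x_0-2\lambda,x_0+2\lambda)$ on which $V'$ and $W'$ differ from their values at $x_0$ by at most $D_0/8$. In particular $D>0$ on $U$. If $\alpha>1$, use Proposition~\ref{prop:reg}(c) to reduce $t_1$ so that $|X(t)-X(0)|\le\lambda$ on $[0,t_1]$. Fix $\delta<\min(\lambda,D_0t_1/8)$ and put
\[
I=\big(F_0(x_0-\delta),F_0(x_0+\delta)\big).
\]
Each compact subset of $I$ is mapped into $U$ by $X(t,\cdot)$ for small $t$. If $\alpha>1$, all of $I$ is mapped into $U$ for all $t\le t_1$.

\medskip
\underline{Part i. Two points of vacuum:} Since $\Sigma>0$ a.e., equation \eqref{eq:HJ} gives $R_0'\in\{0,1\}$ a.e.\ in $I$. By \eqref{eq:collision} there are $y_1<y_2$ in $I$ with $R_0'(y_1)=1$ and $R_0'(y_2)=0$. Let $z_1$ maximise $R_0(y)-\frac34y$ and let $z_2$ maximise $R_0(y)-\frac14y$ on $[y_1,y_2]$. Then $y_1<z_1\le z_2<y_2$, and
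\begin{equation}\label{eq:layers}
R_0(z_1)-R_0(y_1)\ge\tfrac34(z_1-y_1),\qquad R_0(y_2)-R_0(z_2)\le\tfrac14(y_2-z_2).
\end{equation}
The subsolution property, with the test functions $\frac34y$ and $\frac14y$, gives $b(t,z_i)\le0$. So $\Sigma(t,z_i)=0$ whenever $0<t<t_1$ and $X(t,z_i)\in U$. If $\alpha\le1$, this already contradicts Proposition~\ref{prop:reg}(c).

\medskip
\underline{Part ii. Two layers collide:} Let $\alpha>1$. Denote by $x_1(t)$ and $x_2(t)$ the averages of $X(t,\cdot)$ over $[y_1,z_1]$ and $[z_2,y_2]$. Average \eqref{eq:X} over these intervals. The pressure terms have a sign, because $\Sigma(t,z_i)=0$. The drift term is within $D_0/8$ of $-W'(x_0)+D_0R_0'$. With \eqref{eq:layers} we obtain
\[
x_1'\ge-W'(x_0)+\tfrac58D_0,\qquad x_2'\le-W'(x_0)+\tfrac38D_0 .
\]
Hence $x_2(t_1)-x_1(t_1)\le2\delta-D_0t_1/4<0$. This contradicts the monotonicity of $X$.
\end{proof}

\begin{remark}
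If $V'$ and $W'$ are constant, one may take $U=\R$. Then \eqref{eq:collision} for a single $\delta$ gives $\mix(t)>0$ for $t>8\delta/|D|$. This covers initially separated supports, as in \cite{CJSY}, without any symmetry.
\end{remark}

\subsection{Proof of the non-uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniq}]
Part (i) is Proposition~\ref{prop:mixing}.

For (ii), take a weak solution and a point $(t_*,y_0)$ with $R(t_*,y_0)\ne R_0(y_0)$. For each $\beta$ strictly between these two values there is $t_\beta<t_*$ with $R(t_\beta,y_0)=\beta$. Follow the given solution up to $t_\beta$, and continue with the solution of Proposition~\ref{prop:wall} pinned at $y_0$. The result is a weak solution whose function $R$ equals $\beta$ at $(T,y_0)$. Different values of $\beta$ give different solutions.

For (iii), take two weak solutions and put $u=F-\bar F$. Both have $R\equiv R_0$, so $|M-\bar M|\le|u|$. By \eqref{eq:F},
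\[
\partial_tu=\partial_x(S^\alpha-\bar S^\alpha+g)+f,\qquad g=W'u-D(M-\bar M),\qquad f=D'(M-\bar M)-W''u,
\]
and $|f|+|g|\le C|u|$. Test with $\operatorname{sign}_\eta(u)\zeta$, where $\operatorname{sign}_\eta(u)=u/\max(|u|,\eta)$ and $\zeta=e^{-|x|/n}$. When the derivative falls on $\operatorname{sign}_\eta(u)$, the diffusion term is non-positive. The corresponding term with $g$ is at most $C\int_{0<|u|<\eta}|\partial_xu|\zeta$, which tends to $0$ with $\eta$. Thus
\[
\frac{\rm d}{{\rm d}t}\int|u|\zeta\le C\int|u|\zeta+\frac1n\int(S^\alpha+\bar S^\alpha)\zeta .
\]
For each $\gamma>0$ we have $S^\alpha\le\gamma+C_\gamma S$, so the last term tends to $0$ as $n\to\infty$, uniformly in $t$. Gronwall's lemma gives $u=0$, and then $M=\bar M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interface}]
Let $m_1=\int\rho_0$, so that $R_0=\min(y,m_1)$. Since $0\le\partial_yR\le1$, any weak solution with $R(t,m_1)\ge m_1$ has $R(t)=R_0$.

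If $D(0)>0$, the origin is a collision point and Theorem~\ref{thm:nonuniq} applies. The solution pinned at $m_1$ is segregated.

If $D(0)<0$, choose $\delta$ with $D<0$ on $[-\delta,\delta]$. By Lemma~\ref{lem:bounds}, all weak solutions satisfy $F(t,-\delta)<m_1<F(t,\delta)$ up to a common time $T_0>0$. Then $b(t,m_1)\le0$, and \eqref{eq:pointwise} gives $R(t,m_1)\ge m_1$. So $\mix(T_0)=0$, and Theorem~\ref{thm:nonuniq}(iii) applies.
\end{proof}

\section{The selection principle}\label{sec:sel}

We assume \ref{A3} from now on, and constants may depend on the Lipschitz norms of $V'$ and $W'$.

\subsection{Localisation for slow diffusion}

\begin{lemma}\label{lem:loc}
Let $\alpha>1$ and let the data be non-degenerate. There are $T_0,\sigma_*,z_0>0$ and a continuous $\chi\colon[0,m]\to[0,1]$ such that every weak solution has the following properties for $0<t\le T_0$.
\begin{enumerate}[label=(\alph*)]
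\item If $x\in\supp D$ satisfies \ref{N1}, then $S\ge\sigma_*$ on $(x-z_0,x+z_0)$. If $x$ satisfies \ref{N2}, the same species vanishes on that interval.
\item Near any $y$ with $\chi(y)<1$, we have $R=R_0$, and this function is affine with slope $0$ or $1$. Wherever $\chi b\ne0$, we have $\Sigma\ge\sigma_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose \ref{N1} holds. Compare $S_{[0]}$ with the drift-free solution issued from a fixed continuous bump centred at $x$. This gives $S_{[0]}\ge\delta/2$ on $(x-\frac\delta2,x+\frac\delta2)$ for a short time, independent of $x$. By Lemma~\ref{lem:shift} and \eqref{eq:close} with $\theta=\delta/8$, we get $S\ge\sigma_*:=\delta/4$ on $(x-\frac\delta4,x+\frac\delta4)$ for a short time.

By \eqref{eq:HJ}, $|\partial_tR|\le C_1\partial_yR$ with $C_1=2BK$. Hence $R_0(y-C_1t)\le R(t,y)\le R_0(y+C_1t)$, and the same holds with the species exchanged. If \ref{N2} holds, $R$ therefore equals $R_0$, with slope $0$ or $1$, on $\{|y-F_0(x)|<\delta-C_1t\}\cap[0,m]$. Choose $T_0$ and $z_0\le\delta/4$ so that $C_1T_0\le\delta/4$, $Kz_0\le\delta/4$ and $\|F(t)-F_0\|_\infty\le\delta/4$ for $t\le T_0$. This proves (a).

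Let $Z$ be the set of $y$ with $|y-F_0(x)|\le\delta/4$ for some $x$ satisfying \ref{N2}. Put $\chi=\min(1,\frac4\delta\operatorname{dist}(\cdot,Z))$, with $\chi\equiv1$ if $Z$ is empty. The first claim of (b) follows from the previous paragraph. If $\chi b\ne0$ at $(t,y)$, then $x=X(t,y)$ lies in $\supp D$, $|y-F_0(x)|\le\delta/4$ and $y\notin Z$. So $x$ satisfies \ref{N1}, and (a) applies.
\end{proof}

By (b), we may replace $b$ by $\chi b$ in \eqref{eq:HJ} and \eqref{eq:pointwise}, both for weak and for admissible solutions.

\subsection{Stability of the total density}

We consider two \emph{weak} solutions in one of the following settings.
\begin{itemize}
\item $\alpha\le1$, the total masses are equal, and we put $\chi\equiv1$.
\item $\alpha>1$, the data are equal and non-degenerate, and $T=T_0$. Constants may then depend on $\sigma_*$ and $z_0$.
\end{itemize}
Put $u=F-\bar F$, $\omega(E)=E(1+\log_+(1/E))$, and
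\[
e(t)=\sup_{s\le t}\|(R-\bar R)(s)\|_\infty,\qquad E(t)=e(t)+\sup_{s\le t}\|u(s)\|_\infty .
\]
Since $R$ and $y-R$ are $1$-Lipschitz in $y$, the primitives of $\rho-\bar\rho$ and $\mu-\bar\mu$ are bounded by $E$.

\begin{proposition}\label{prop:twopoint}
We have $E(t)\le C(\|u(0)\|_\infty+e(t))$.
\end{proposition}

\begin{proof}
Fix a small $\tau\le1$, with $\sqrt\tau\le z_0$ if $\alpha>1$. Let $t_1<t_2\le t_1+\tau$ and $E=E(t_2)$, which we may assume positive. For $x\le x'$ put $z=x'-x$ and $G=\int_x^{x'}u$. By \eqref{eq:F},
\[
\partial_tG=\big[S^\alpha-\bar S^\alpha\big]_x^{x'}+\mathcal I,\qquad\mathcal I=\int_x^{x'}V'(\rho-\bar\rho)+W'(\mu-\bar\mu).
\]
Integration by parts shows that $\mathcal I$ is continuous and $|\mathcal I|\le4BE+CEz$. In particular, for $t>0$ the function $G$ is $C^1$ in $t$ and $C^2$ in $(x,x')$.

Choose $a_0>0$ such that $(s^\alpha)'\ge a_0$ on $(0,K]$ if $\alpha\le1$, and on $[\sigma_*,K]$ if $\alpha>1$. Let $\psi$ be a concave $C^2$ function with $\psi(0)=0$, $0\le\psi'\le2\sqrt\tau$, and $\psi''=-1$ on $[0,\sqrt\tau]$. For $\eta>0$ and a large constant $A$, set
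\[
\phi(t,z)=\Big(\|u(t_1)\|_\infty+\eta+AE\,\frac{t-t_1}{\sqrt\tau}\Big)z+\frac{2B}{a_0}E\,\psi(z).
\]
We claim that $G\le\phi$ for $t\in[t_1,t_2]$. Suppose not. Since $u\to0$ at infinity uniformly in $t$, the function $G-\phi$ attains a positive maximum, at a point with $t>t_1$ and $z>0$. There
\[
u(x)=u(x'),\qquad(S-\bar S)(x')\le\partial_{zz}\phi\le0,\qquad(\bar S-S)(x)\le\partial_{zz}\phi,\qquad\partial_tG\ge AEz/\sqrt\tau .
\]
In particular $[S^\alpha-\bar S^\alpha]_x^{x'}\le0$. We distinguish three cases.
\begin{enumerate}
\item If $z\ge\sqrt\tau$, then $\partial_tG\le(4B/\sqrt\tau+C)Ez$.
\item Let $z<\sqrt\tau$, and suppose that $\alpha\le1$ or that $S,\bar S\ge\sigma_*$ on $[x,x']$. Then $[S^\alpha-\bar S^\alpha]_x^{x'}\le2a_0\partial_{zz}\phi=-4BE$, so $\partial_tG\le CEz$.
\item Otherwise, by Lemma~\ref{lem:loc}(a), either $D=0$ on $[x,x']$, or one species vanishes there in both solutions. Then $\mathcal I=\int_x^{x'}U'\partial_xu$ with $U=V$ or $U=W$. Since $u(x)=u(x')$, integration by parts gives $\partial_tG\le\mathcal I\le CEz$.
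\end{enumerate}
Each case is contradictory once $A>4B+C$. This proves the claim.

Let $z\to0$ and $\eta\to0$, and exchange the two solutions. We get $\|u(t)\|_\infty\le\|u(t_1)\|_\infty+C\sqrt\tau\,E(t_2)$ on $[t_1,t_2]$. Choose $\tau$ with $C\sqrt\tau\le\frac12$, absorb, and iterate over finitely many time steps.
\end{proof}

\begin{proposition}\label{prop:log}
For $t_0\in(0,T]$ we have $\|\chi(b-\bar b)(t_0)\|_\infty\le Ct_0^{-1/2}\omega(E(t_0))$.
\end{proposition}

\begin{proof}
Write $E=E(t_0)$ and fix $y_0$ with $\chi(b-\bar b)(t_0,y_0)\neq0$. Then $E>0$. By symmetry we may assume $\sigma:=\Sigma(t_0,y_0)\ge\bar\Sigma(t_0,y_0)$. If $\alpha>1$, then $\sigma\ge\sigma_*$ by Lemma~\ref{lem:loc}(b). In all cases $\sigma^{1-\alpha}\le C$ and $|b-\bar b|(t_0,y_0)\le4B\sigma$. Put
\[
\ell=\frac{c_1\sqrt{t_0}}{1+\log(K/\sigma)},\qquad Q_k=\{0\le t_0-t\le\sigma^{1-\alpha}\ell^2,\ |y-y_0|\le k\sigma\ell\}.
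\]
By Proposition~\ref{prop:reg}(b), we can fix $c_1$ so small that $\log(\Sigma\vee\frac\sigma4)$ and $\log(\bar\Sigma\vee\frac\sigma4)$ oscillate by at most $\log\frac54$ on $Q_4$, and $\sigma\ell\le1$.

If $\sigma\le E$, there is nothing to prove. So we may assume $\sigma>E$, which gives
\begin{equation}\label{eq:ell}
E/\ell\le Ct_0^{-1/2}\omega(E).
\end{equation}
If $\sigma\ell\le4E$, then \eqref{eq:ell} concludes. We therefore also assume $E<\sigma\ell/4$.

\medskip
\underline{Part i. The densities are comparable:} On $Q_4$ we have $\frac45\sigma\le\Sigma\le\frac54\sigma$. At time $t_0$, the interval $\{x:|F-y_0|\le2\sigma\ell\}$ has length at most $5\ell$, and $\bar F$ increases across it by at least $\frac72\sigma\ell$. So $\bar\Sigma\ge\frac7{10}\sigma$ at some point of $Q_4$. Hence $\frac12\sigma\le\bar\Sigma\le\frac54\sigma$ on $Q_4$.

For $(t,y)\in Q_1$ we have $\bar X(t,y)=X(t,y')$ with $y'=F(t,\bar X(t,y))$, and $|y'-y|\le E$. So $\xi=X-\bar X$ satisfies $|\xi|\le2E/\sigma$ on $Q_1$.

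\medskip
\underline{Part ii. The linearised equation:} On $Q_1$, equation \eqref{eq:X} and $\partial_yX=1/\Sigma$ give $\partial_t\xi=\partial_y(a\partial_y\xi+g)+f$, where
\begin{gather*}
a=\alpha\int_0^1\Big(\frac\lambda\Sigma+\frac{1-\lambda}{\bar\Sigma}\Big)^{-\alpha-1}\dd\lambda,\qquad g=D(X)(R-\bar R),\\
f=W'(\bar X)-W'(X)+\big(D(X)-D(\bar X)\big)\partial_y\bar R-(R-\bar R)\,\partial_y[D(X)] .
\end{gather*}
We have $|g|\le CE$, $|\partial_yg|\le C$ and $|f|\le CE/\sigma$. Rescale by $y=y_0+\sigma\ell\hat y$, $t=t_0+\sigma^{1-\alpha}\ell^2\hat t$ and $\hat\xi=\sigma\xi$. The equation keeps its form, with
\[
\hat a=\sigma^{-1-\alpha}a,\qquad\hat g=\sigma^{1-\alpha}\ell\,g,\qquad\hat f=\sigma^{2-\alpha}\ell^2f .
\]
By Part i and Proposition~\ref{prop:reg}(b), $\hat a$ is bounded above and below and parabolically $\frac13$-H\"older, with uniform constants. Moreover
\[
|\hat\xi|+|\hat f|\le CE,\qquad|\hat g|\le C\ell E,\qquad|\partial_{\hat y}\hat g|\le C\ell .
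\]
Lemma~\ref{lem:linear} gives $|\partial_{\hat y}\hat\xi(0,0)|\le C(E+\ell\,\omega(E))$. Since $\partial_{\hat y}\hat\xi=\sigma^2\ell(1/\Sigma-1/\bar\Sigma)$, we obtain at $(t_0,y_0)$
\[
|b-\bar b|\le2B|\Sigma-\bar\Sigma|+C\sigma|\xi|\le C\big(E/\ell+\omega(E)\big).
\]
We conclude by \eqref{eq:ell}.
\end{proof}

\subsection{Proof of the selection theorem}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
\underline{Part i. Two admissible solutions:} In the setting of the previous subsection, \ref{V2} gives
\begin{equation}\label{eq:e}
e(t)\le e(0)+\frac14\int_0^t\|\chi(b-\bar b)\|_\infty\dd s .
\end{equation}
Combining this with Propositions~\ref{prop:twopoint} and~\ref{prop:log}, we find
\[
E(t)\le CE(0)+C\int_0^ts^{-1/2}\omega(E(s))\dd s .
\]
The function $\omega$ is non-decreasing and $E\le2m$. Osgood's lemma yields $E(t)\le CE(0)^{\exp(-C\sqrt t)}$ for $E(0)\le2$; in particular $E\equiv0$ if $E(0)=0$. As $E(0)\le2d_0$, this proves (i) and the first claim of (ii). For the second claim, suppose another admissible solution agrees with the given one up to a last time $t_*<T$. Restarting at $t_*$ gives a contradiction. The convergence in (iii) follows from Theorem~\ref{thm:exist} and uniqueness.

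\medskip
\underline{Part ii. The criterion in (iii):} If the admissible solution has $D\rho\mu\not\equiv0$, Theorem~\ref{thm:nonuniq}(ii) applies. Otherwise it has $\bar R\equiv R_0$. Let $R$ come from any weak solution with the same data. It suffices to prove \eqref{eq:e} for this pair, since the argument of Part i then applies unchanged.

Write $a=\chi b$ and $\bar a=\chi\bar b$, extended by zero. Let $R_\eta$ be the mollification of $R$ in $y$ at scale $\eta<\frac12$, and put
\[
\tilde R=(1-2\eta)R_\eta+\eta y,\qquad k(t)=\max_{[0,m]}\big(\tilde R(t)-R_0\big).
\]
Then $\partial_y\tilde R\in[\eta,1-\eta]$, $k$ is Lipschitz, and $|\tilde R-R|\le C\eta$. In particular $k(0)\le C\eta$. If $k(t)>C\eta$, the maximum is attained at an interior point $y$. Use $\tilde R(t,\cdot)$ as a time-independent test function for the supersolution $\bar R\equiv R_0$. This gives $\bar a(t,y)H(\partial_y\tilde R)\ge0$, hence $\bar a(t,y)\ge0$. By \eqref{eq:pointwise}, for a.e.\ such $t$,
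\[
k'(t)\le\tfrac14\sup_{|y'-y|\le\eta}a_-(t,y')\le\tfrac14\|(a-\bar a)(t)\|_\infty+\tfrac14\sup_{|y'-y''|\le\eta}|\bar a(t,y')-\bar a(t,y'')| .
\]
Integrating and letting $\eta\to0$ gives $R-R_0\le\frac14\int_0^t\|a-\bar a\|_\infty$. Exchanging the species gives the lower bound, and \eqref{eq:e} follows.
\end{proof}

\appendix
\section{A logarithmic gradient estimate}

Let $P_\lambda=[-\lambda^2,0]\times[-\lambda,\lambda]$.

\begin{lemma}\label{lem:linear}
Let $C_0^{-1}\le a\le C_0$ on $P_1$, with $|a(t,y)-a(t',y')|\le C_0(|y-y'|+|t-t'|^{1/2})^{1/3}$. Let $\xi,\partial_y\xi,g$ be continuous, let $f$ be bounded, and suppose $\partial_t\xi=\partial_y(a\partial_y\xi+g)+f$ in the sense of distributions. If $|g|\le\gamma E$ and $|\partial_yg|\le\gamma$, with $0<E\le1$, then
\[
|\partial_y\xi(0,0)|\le C\big(\|\xi\|_\infty+\|f\|_\infty+\gamma\,\omega(E)\big),\qquad C=C(C_0).
\]
\end{lemma}

\begin{proof}
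Put $g_1=g+\int_0^yf$ and $N=\|\xi\|_\infty+\|f\|_\infty+\gamma E$. There is a function $Y$ with $\partial_yY=\xi$ and $\partial_tY=a\partial_{yy}Y+g_1$. Caccioppoli's inequality gives $\|\partial_y\xi\|_{L^2(P_{3/4})}\le CN$, and hence $\|\partial_tY\|_{L^2(P_{3/4})}\le CN$. After subtracting a constant, $|Y|\le CN$ on $P_{3/4}$. Let $\zeta$ be a cut-off equal to $1$ on $P_{1/2}$ and supported in $P_{3/4}$. Then
\[
(\partial_t-a\partial_{yy})(\zeta Y)=\zeta g_1+g_2,\qquad|g_2|\le CN,\qquad g_2=0\text{ on }P_{1/2}.
\]
Extend $a$ to $y\in\R$ with the same bounds. By \cite[Chapter IV, \S\S11--14]{LSU}, the operator $\partial_t-a\partial_{yy}$ has a fundamental solution $\Gamma$ with $\int\Gamma\dd y'=1$ and
\[
|\partial_{yy}\Gamma(t,y;s,y')|\le C(t-s)^{-3/2}e^{-c|y-y'|^2/(t-s)} .
\]
Since $\int\partial_{yy}\Gamma\dd y'=0$, every bounded Lipschitz function $v$ satisfies
\[
\Big|\int\partial_{yy}\Gamma(0,y;s,y')v(y')\dd y'\Big|\le C\min\big(\|v\|_\infty|s|^{-1},\|v'\|_\infty|s|^{-1/2}\big).
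\]
We differentiate Duhamel's formula for $\zeta Y$ twice at $(0,0)$, which these integrable bounds justify. The term $g_2$ contributes at most $CN$, because it vanishes on $P_{1/2}$. The term $\zeta\int_0^yf$ contributes at most $C\|f\|_\infty$. The term $\zeta g$ contributes at most
\[
C\gamma\int_0^1\min(E/s,s^{-1/2})\dd s=2C\gamma\,\omega(E).\qedhere
\]
\end{proof}

\end{document}
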